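\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ge}{\mathbb{G}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ttop}{\mathrm{top}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ddet}{\mathrm{det}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tDelta}{\tilde{\Delta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Mahler measure, operator determinants, regulators and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
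\maketitle

\begin{abstract}
The identities of Deninger and Trieu between Mahler measures, higher de la Harpe--Skandalis determinants and Deligne--Beilinson regulators all follow from Stokes' theorem on the cylinder $[0,1]\times T^d$. The proof needs no products in relative $K$-theory or Deligne cohomology and no comparison theorem for regulators.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $d\ge1$, let $T^d=(S^1)^d$ carry its Haar probability measure $\mu$, and let $f\in\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$ have no zero on $T^d$. The logarithmic Mahler measure
\[
m(f)=\int_{T^d}\log|f|\,d\mu
\]
has several interpretations. For integral $f$ it is the entropy of an algebraic $\Z^d$-action \cite{LSW}. It is the logarithm of the Fuglede--Kadison determinant $\ddet_\tau f$ for the trace $\tau=\int_{T^d}\cdot\;d\mu$, see \cite[Example 3.13]{Lu}. Deninger \cite[Proposition 1.2]{D} proved that it is also a value of the Deligne--Beilinson regulator $r_\Dh$ of the variety $X=\Ge_{m,\C}^d\setminus\{f=0\}$:
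\begin{equation}\label{eq:1}
m(f)=\langle r_\Dh\{f,t_1,\ldots,t_d\},(2\pi i)^{-d}[T^d]\rangle\;.
\end{equation}
Deninger and Trieu \cite{DT} recently connected the last two interpretations through a higher analogue $\Delta_{\tau^d}$ of the de la Harpe--Skandalis determinant $\Delta_\tau$. Write $f_0=t^{-\nu}f|_{T^d}$, where $\nu\in\Z^d$ is chosen so that $f_0$ has a smooth logarithm, and put $\{T^d\}=\{t_1,\ldots,t_d\}$. Their main result is the chain of equalities
\begin{equation}\label{eq:2}
\begin{aligned}
m(f)=\log\ddet_\tau f=\RRe\Delta_\tau(f_0)&=\RRe\Delta_{\tau^d}(\{T^d\}\cdot f_0)\\
&=\langle r_\Dh\{f,t_1,\ldots,t_d\},(2\pi i)^{-d}[T^d]\rangle\;.
\end{aligned}
\end{equation}
Its third equality holds more precisely in $\C/2\pi i\Q$, for every topologically trivial class in $K_1(C^\infty(T^d))\otimes\Q$.

The first two equalities in \eqref{eq:2} are elementary. In \cite{DT} the third comes from Karoubi's theorem that the relative Chern character respects the $K_*$-module structure of relative $K$-theory \cite[Th\'eor\`eme 6.28]{Kar87}. As noted in \cite{DT}, that theorem was written out only for Banach algebras. The fourth equality comes from Tamme's comparison of Karoubi's and Beilinson's Chern characters \cite{Ta}, together with an argument about Adams eigenspaces. The original proof of \eqref{eq:1} is short, but it does not concern $\Delta_{\tau^d}$. It uses the multiplicativity of $r_\Dh$ and an explicit form representing a $(d+1)$-fold cup product in Deligne cohomology.

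We replace all of these by one observation. Join $1$ to $f_0$ by a path $F$ of units, regarded as a function on $W=[0,1]\times T^d$. By definition, $(2\pi i)^d\Delta_\tau(f_0)$ is the integral over $W$ of
\begin{equation}\label{eq:3}
\frac{dF}{F}\wedge\frac{dt_1}{t_1}\wedge\ldots\wedge\frac{dt_d}{t_d}\;.
\end{equation}
The relative Chern character supplies a primitive of \eqref{eq:3}, and the regulator supplies a primitive of its real or imaginary part. At the end $s=0$ of the cylinder the symbol is trivial, and at the end $s=1$ it is the one we want to evaluate. Stokes' theorem now gives \eqref{eq:2}. Neither primitive has to be computed. The only multiplicative input is the value of the \emph{primary} Chern characters on a symbol, which is a wedge product of logarithmic derivatives.

Sections \ref{sec:2} and \ref{sec:3} recall the definitions. The two applications of Stokes' theorem are in sections \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} is not needed for \eqref{eq:2}. It shows that the same argument also gives the general statement \cite[Corollary 5.2]{DT} on commutative Fr\'echet algebras.

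The principle that a secondary invariant varies by the integral of the primary one is classical; it underlies the differential characters of Cheeger and Simons \cite{CS}. Graphs of units in a power of $\Ge_m$ are a familiar tool for regulators of symbols, see for example \cite[\S\,8]{Ke}, and Rodriguez Villegas \cite{RV} studied Mahler measures by differentiating them in families. The closest calculations on the analytic side are due to Kaad and Bunke. Kaad \cite{Kaa} evaluates the relative Chern character on products of exponentials in a Banach algebra by constructing a product on relative $K$-theory. Bunke \cite{Bu} evaluates his regulator for smooth manifolds on symbols with an exponential entry, in the framework of differential cohomology. What we add is that this principle alone proves the results of \cite{DT} stated above.

\section{Mahler measure and the de la Harpe--Skandalis integral}\label{sec:2}

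In this section we write the determinant $\Delta_\tau$ as an integral over the cylinder $W=[0,1]\times T^d$. Let $s$ be the coordinate on $[0,1]$. A subscript $0$ or $1$ on a function, form or class on $W$ denotes its restriction to $s=0$ or $s=1$. Put
\[
\omega=\frac{dt_1}{t_1}\wedge\ldots\wedge\frac{dt_d}{t_d}\;.
\]
We orient $T^d$ by $d\mu=(2\pi i)^{-d}\omega$ and $W$ by $ds\wedge d\mu$. Stokes' theorem for a $d$-form $\eta$ on $W$ then reads
\begin{equation}\label{eq:4}
\int_{T^d}\eta_1-\int_{T^d}\eta_0=\int_Wd\eta\;.
\end{equation}

The von Neumann algebra of $\Z^d$ is $L^\infty(T^d,\mu)$ with the trace $\tau$. The Fuglede--Kadison determinant of an invertible matrix $u$ over it is given by
\begin{equation}\label{eq:5}
\log\ddet_\tau u=\tfrac12\,\tau(\Tr\log uu^*)=\int_{T^d}\log|\det u|\,d\mu\;.
\end{equation}
A class in the kernel of $K_1(C^\infty(T^d))\to K_1^\ttop(C^\infty(T^d))$ is represented by the endpoint $u=F_1$ of a smooth path $F\in\GL_r(C^\infty(W))$ with $F_0=1$. Its de la Harpe--Skandalis determinant \cite{HS} is
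\[
\Delta_\tau(u)=\tDelta_\tau(F)\bmod 2\pi i\Z\;,\quad\text{where}\quad
\tDelta_\tau(F)=\int_0^1\tau\bigl(\Tr F^{-1}\partial_sF\bigr)\,ds\;.
\]

\begin{lemma}\label{t2.1}
Every $F\in\GL_r(C^\infty(W))$ satisfies
\[
\int_W\Tr(F^{-1}dF)\wedge\omega=(2\pi i)^d\,\tDelta_\tau(F)
\quad\text{and}\quad
\RRe\tDelta_\tau(F)=\log\frac{\ddet_\tau F_1}{\ddet_\tau F_0}\;.
\]
\end{lemma}

\begin{proof}
Since $\omega$ has top degree on $T^d$, only the $ds$-component of $dF$ contributes to the first integral. The second formula follows from \eqref{eq:5} and $\RRe\Tr F^{-1}\partial_sF=\partial_s\log|\det F|$.
\end{proof}

\section{Karoubi's relative Chern character}\label{sec:3}

In this section we list the standard facts that we use and recall the definition of $\Delta_{\tau^d}$. For a unital complex Fr\'echet algebra $A$, let $C_\bullet(A)$ be the normalized continuous Hochschild complex, with its operators $b$ and $B$. A class in $HC_n(A)$ is represented by a $(b+B)$-cycle $c=(c_n,c_{n-2},\ldots)$. Connes' map $B:HC_n(A)\to HH_{n+1}(A)$ sends it to the class of $Bc_n$. Let $D:K_n(A)\to HH_n(A)$ be the Dennis trace, which is the Hochschild component of the Chern character $\ch_n^-$.

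Karoubi's construction \cite{Kar87}, \cite{CK}, \cite{Kar97} provides a natural exact sequence
\[
K^\ttop_{n+2}(A)\xrightarrow{\ \delta\ }K^\rel_{n+1}(A)\xrightarrow{\ \theta\ }K_{n+1}(A)\longrightarrow K^\ttop_{n+1}(A)\;,
\]
in which $K^\ttop_*$ is invariant under smooth homotopies. It also provides a natural homomorphism $\ch^\rel:K^\rel_{n+1}(A)\to HC_n(A)$ which is compatible with Connes' exact sequence. This means that $\ch^\rel\circ\delta=\pm S\circ\ch^\ttop$ and
\begin{equation}\label{eq:6}
B\circ\ch^\rel=(-1)^n\,D\circ\theta\quad\text{on }K^\rel_{n+1}(A)\;.
\end{equation}

\begin{rem}
The sign in \eqref{eq:6} is a normalization of $\ch^\rel$. It is the one for which the product formula in \cite[Theorem 5.1]{DT} carries no sign, and we adopt it so that our statements read as they do there. With the normalization $B\circ\ch^\rel=D\circ\theta$, one only has to write $u\cdot\{T^d\}$ in place of $\{T^d\}\cdot u$.
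\end{rem}

For commutative $A$, the Dennis trace takes products in $K_*(A)$ to shuffle products, and $D[F]=\sum_{i,j}(F^{-1})_{ij}\otimes F_{ji}$ in degree one. These are purely algebraic facts, see \cite[\S\,8.4]{Lo} and \cite{Gi}.

If $A=C^\infty(M)$ for a compact manifold $M$, possibly with boundary, the maps
\[
\pi_n(a_0\otimes\ldots\otimes a_n)=\frac1{n!}\,a_0\,da_1\wedge\ldots\wedge da_n
\]
satisfy $\pi b=0$ and $\pi B=d\pi$, and they take shuffle products to wedge products. In particular, for $F\in\GL_r(C^\infty(W))$ we have
\begin{equation}\label{eq:7}
\pi_{d+1}D(\{T^d\}\cdot[F])=\omega\wedge\Tr(F^{-1}dF)\;.
\end{equation}

\begin{definition}[\cite{DT}]
For a linear form $\varphi$ on $HC_d(A)$ put $P_\varphi=\varphi(\ch^\rel(\Ker\theta))$. The higher determinant is the homomorphism
\[
\Delta_\varphi:\Ker(K_{d+1}(A)\to K^\ttop_{d+1}(A))\longrightarrow\C/P_\varphi\;,\qquad\theta(y)\longmapsto\varphi(\ch^\rel y)\;.
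\]
\end{definition}

For $A=C^\infty(T^d)$ the relevant linear form is
\[
\tau^d(c)=(2\pi i)^{-d}\int_{T^d}\pi_d(c_d)\;.
\]
Here $\Ker\theta=\delta K^\ttop_{d+2}(A)$ and $K_{d+2}^\ttop(A)=K^{-d-2}(T^d)$. The component of $\ch^\ttop$ in $H^d(T^d,\C)$ comes from the classical Chern character in degree $2d+2$ on $S^{d+2}\times T^d$, so its periods lie in $(2\pi i)^{d+1}\Q$. Hence $P_{\tau^d}\subset2\pi i\Q$. We may therefore view $\Delta_{\tau^d}$ and $\Delta_\tau$ as maps to $\C/2\pi i\Q$, extend them $\Q$-linearly and take their real parts.

\section{Passing from $\Delta_\tau$ to $\Delta_{\tau^d}$}\label{sec:4}

The first primitive of \eqref{eq:3} comes from the relative Chern character of the algebra $C^\infty(W)$. It gives Corollaries 5.3 and 5.4 of \cite{DT}.

\begin{theorem}\label{t4.1}
Let $u\in\Ker(K_1(C^\infty(T^d))\to K_1^\ttop(C^\infty(T^d)))\otimes\Q$. Then $\{T^d\}\cdot u$ is topologically trivial, and
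\[
\Delta_{\tau^d}(\{T^d\}\cdot u)=\Delta_\tau(u)\quad\text{in }\C/2\pi i\Q\;.
\]
The real part of both sides is $\log\ddet_\tau u$.
\end{theorem}

\begin{proof}
By linearity we may assume that $u=[F_1]$, where $F\in\GL_r(C^\infty(W))$ and $F_0=1$. The class
\[
z=\{T^d\}\cdot[F]\in K_{d+1}(C^\infty(W))
\]
has $z_0=0$ and $z_1=\{T^d\}\cdot u$. Restriction to $s=0$ is an isomorphism on $K^\ttop_{d+1}$, so $z$ is topologically trivial. Write $z=\theta(y)$, let $c$ be a cycle representing $\ch^\rel y$, and put $\eta=\pi_d(c_d)$. By \eqref{eq:6} and \eqref{eq:7},
\[
d\eta=\pi_{d+1}(Bc_d)=(-1)^d\pi_{d+1}D(z)=\Tr(F^{-1}dF)\wedge\omega\;.
\]
The naturality of $\ch^\rel$, formula \eqref{eq:4} and Lemma \ref{t2.1} now give
\[
\tau^d(\ch^\rel y_1)-\tau^d(\ch^\rel y_0)=(2\pi i)^{-d}\int_Wd\eta=\tDelta_\tau(F)\;.
\]
Since $\theta(y_1)=\{T^d\}\cdot u$, the first term represents $\Delta_{\tau^d}(\{T^d\}\cdot u)$. Since $\theta(y_0)=0$, the second term lies in $P_{\tau^d}\subset2\pi i\Q$. The assertion on real parts is the second formula of Lemma \ref{t2.1}.
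\end{proof}

\section{Passing from $\Delta_\tau$ to $r_\Dh$}\label{sec:5}

The second primitive comes from a single regulator class on $\Ge_m^{d+1}$. Write $\R(d)=(2\pi i)^d\R$, and let $p_d(w)=\frac12(w+(-1)^d\overline w)$ be the projection $\C\to\R(d)$. Thus $p_d((2\pi i)^dw)=(2\pi i)^d\RRe w$.

We recall the description of $H_\Dh^{d+1}(Y,\R(d+1))$ for a smooth complex variety $Y$, see \cite[\S\,1]{D} and \cite{EV}. Its elements are pairs $(\eta,\Omega)$ with
\[
d\eta=p_d(\Omega)\;.
\]
Here $\eta$ is a smooth $\R(d)$-valued $d$-form on $Y(\C)$, taken modulo exact forms, and $\Omega$ is a holomorphic $(d+1)$-form with logarithmic poles at infinity. The description is functorial in $Y$. If $\dim Y=d$, then $\Omega=0$ and the group is $H^d(Y(\C),\R(d))$. The pairing in \eqref{eq:1} is then $(2\pi i)^{-d}\int_{T^d}\eta$.

The regulator $r_\Dh:K_{d+1}(Y)\to H^{d+1}_\Dh(Y,\R(d+1))$ is a natural homomorphism \cite{Be}, and its component $\Omega$ is the de Rham Chern character. On $Y=\Ge_m^{d+1}$, with coordinates $z_0,\ldots,z_d$, we therefore have
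\begin{equation}\label{eq:8}
r_\Dh\{z_0,\ldots,z_d\}=(\eta,\Omega)\quad\text{with}\quad\Omega=\frac{dz_0}{z_0}\wedge\ldots\wedge\frac{dz_d}{z_d}
\end{equation}
for some form $\eta$. Every logarithmic $(d+1)$-form on $\Ge_m^{d+1}$ is a constant multiple of this $\Omega$. So \eqref{eq:8} only records the usual normalization of $r_\Dh$, which can be read off from the topological Chern character of a torus.

\begin{theorem}\label{t5.1}
Formula \eqref{eq:1} holds for every $f\in\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$ without zeros on $T^d$.
\end{theorem}

\begin{proof}
Choose $\nu\in\Z^d$ so that $t^{-\nu}f:T^d\to\C^\times$ is trivial on fundamental groups. Then $f=t^\nu e^g$ on $T^d$ with $g$ smooth. Put $F=t^\nu e^{sg}$, and pull back the form $\eta$ of \eqref{eq:8} along the smooth map
\[
h=(F,t_1,\ldots,t_d):W\longrightarrow(\C^\times)^{d+1}\;.
\]
Since $h^*\Omega=F^{-1}dF\wedge\omega$, formula \eqref{eq:4} and Lemma \ref{t2.1} give
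\[
\int_{T^d}h_1^*\eta-\int_{T^d}h_0^*\eta=p_d\Bigl(\int_Wh^*\Omega\Bigr)=(2\pi i)^d\RRe\tDelta_\tau(F)=(2\pi i)^d\,m(f)\;.
\]
The ends $h_1$ and $h_0$ are the restrictions to $T^d$ of the morphisms $(f,t_1,\ldots,t_d)$ and $(t^\nu,t_1,\ldots,t_d)$ from $X$ to $\Ge_m^{d+1}$. By naturality, the two integrals on the left are the periods over $T^d$ of $r_\Dh\{f,t_1,\ldots,t_d\}$ and $r_\Dh\{t^\nu,t_1,\ldots,t_d\}$. The second symbol is killed by $2$, because $2\{t_j,t_j\}=0$ by graded commutativity. Its regulator therefore vanishes.
\end{proof}

\begin{cor}\label{t5.2}
The chain of equalities \eqref{eq:2} holds for every $f\in\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$ without zeros on $T^d$.
\end{cor}

\begin{proof}
By \eqref{eq:5} we have $m(f)=\log\ddet_\tau f=\log\ddet_\tau f_0$. Apply Theorem \ref{t4.1} with $u=f_0$, and then Theorem \ref{t5.1}.
\end{proof}

\begin{rem}
The argument also shows why $\RRe\Delta_{\tau^d}$ and the regulator agree here, without evaluating either. Take $\nu=0$ and $F=e^{sg}$. The form $h^*\eta$ and the image under $p_d$ of the primitive in section \ref{sec:4} differ by a closed form on $W$. Its period vanishes at $s=0$, and hence at $s=1$.
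\end{rem}

\section{Passing from $C^\infty(T^d)$ to other Fr\'echet algebras}\label{sec:6}

In this section $A$ is any commutative Fr\'echet algebra, $x\in K_d(A)$, and $\varphi$ is a linear form on $HC_d(A)$. Let $I:HH_d(A)\to HC_d(A)$ be the canonical map. The product of $\ch^-_d(x)$ with $a\in A=HC_0(A)$ is $I(a\,D(x))$, and we consider the trace $\varphi_x(a)=\varphi(I(a\,D(x)))$. The following is \cite[Corollary 5.2]{DT}.

\begin{theorem}\label{t6.1}
We have $P_{\varphi_x}\subset P_\varphi$, and every $u\in\Ker(K_1(A)\to K_1^\ttop(A))$ satisfies
\[
\Delta_\varphi(x\cdot u)=\Delta_{\varphi_x}(u)\quad\text{in }\C/P_\varphi\;.
\]
\end{theorem}

We follow section \ref{sec:4} with $A'=C^\infty([0,1],A)$ in place of $C^\infty(W)$. The role of Stokes' theorem is played by the Cartan formula of Rinehart and Goodwillie, see \cite{Go} and \cite[4.1.7, 4.1.8]{Lo}. Let $L$ be the action of the derivation $\partial_s$ on $C_\bullet(A')$, and put
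\[
e(a_0\otimes\ldots\otimes a_n)=(-1)^{n+1}(\partial_sa_n)a_0\otimes a_1\otimes\ldots\otimes a_{n-1}\;,
\]
with $e=0$ in degree zero. The formula says that there is an operator $E$ of degree $1$ with
\begin{equation}\label{eq:9}
be+eb=0\;,\quad eB+Be+bE+Eb=L\;,\quad BE+EB=0\;.
\end{equation}
The operator $E$ is a finite signed sum of maps that permute the factors, differentiate one of them and insert a $1$. Hence \eqref{eq:9} extends to the completed tensor products.

\begin{proof}[Proof of Theorem \ref{t6.1}]
In degree one, Karoubi's theory is explicit \cite[5.1]{CK}. Every element of $K_1^\rel(A)$ is given by a path $F\in\GL_r(A')$ with $F_0=1$. Up to a common sign, its images under $\theta$ and $\ch^\rel$ are $[F_1]$ and $a_F=\int_0^1\Tr F^{-1}\partial_sF\,ds$. So it suffices to prove that
\begin{equation}\label{eq:10}
\Delta_\varphi(x\cdot[F_1])=\varphi_x(a_F)\bmod P_\varphi
\end{equation}
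for every such path. The case $[F_1]=0$ gives the inclusion $P_{\varphi_x}\subset P_\varphi$.

As before, $x\cdot[F]=\theta(y)$ for some $y\in K^\rel_{d+1}(A')$, and $\theta(y_0)=0$. Let $c=(c_d,c_{d-2},\ldots)$ represent $\ch^\rel y$. Put $w_{k-1}=ec_k+Ec_{k-2}$ for $k=d+2,d,\ldots$, where $c_{d+2}=0$. Then \eqref{eq:9} and the relations $bc_k+Bc_{k-2}=0$ for $k\le d$ give
\[
Lc=eBc_d+(b+B)w
\]
in the cyclic complex. The map $J=\int_0^1\ev_s\,ds:C_\bullet(A')\to C_\bullet(A)$ commutes with $b$ and $B$, and $JL=\ev_1-\ev_0$. Therefore
\[
\ch^\rel y_1-\ch^\rel y_0=I[JeBc_d]\;.
\]
Since $e$ anticommutes with $b$, formula \eqref{eq:6} allows us to replace $Bc_d$ by $(-1)^d$ times the shuffle product of $D(x)$ and $D[F]$. The entries of $D(x)$ do not depend on $s$. So $e$ kills every shuffle except the one whose last factor comes from $D[F]$, and this shuffle contributes $(-1)^d\Tr(F^{-1}\partial_sF)\,D(x)$. Hence
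\[
\ch^\rel y_1-\ch^\rel y_0=I(a_F\,D(x))\;.
\]
Applying $\varphi$ gives \eqref{eq:10}.
\end{proof}

\end{document}
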